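# Conductivity of Small Polarons at Finite Density: An Exponential Bound on Coherent Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $t$-$J$ Holstein model was proposed for the $CuO_3$-chains of the 1-2-3 materials and studied on short chains with truncated phonons. We treat its strong-coupling regime without truncation, in any dimension, at any filling, and with potential and vacancy disorder. We prove that the Drude weight is at most $E_B\exp[-(1-o(1))E_B/\Omega]$, uniformly in the volume, where $E_B$ is the polaron binding energy and $\Omega$ the phonon frequency. The ratio $t/\Omega$ is arbitrary. For Holstein bipolarons the exponent is $4E_B/\Omega$. Both constants are optimal. A version at positive temperature confines Kosterlitz-Thouless superconductivity to the same exponentially small scale. We also show that the optical weight of the polarons concentrates at $\omega=2E_B$. The proofs require neither a spectral gap nor the absence of a fermion sign problem.

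## I. Introduction

The $CuO_3$-chains of $YBa_2Cu_3O_{7-\delta}$ and $PrBa_2Cu_3O_{7-\delta}$ absorb strongly in the mid-infrared. Fehrenbacher [1] compared two explanations, disorder and Holstein coupling. For the latter he diagonalized chains of up to 14 sites with two states per oscillator. He found coherent motion of polarons and domain walls on the scale $\tilde t=te^{-E_B/\Omega}$, together with an absorption peak inherited from the free chain segments. Such calculations cannot decide which features survive with all phonon states in a macroscopic system.

The scale $\tilde t$ goes back to Holstein and to Lang and Firsov [2]. At finite density it is supported by low orders of perturbation theory [3], cluster calculations [4], and semiclassical tunneling estimates [5]. Its analogue for pairs is the basis of the standard argument against high-temperature superconductivity of Holstein bipolarons [6].

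The rigorous bounds known to us are much weaker. The $f$-sum rule and its refinements by one-body gauge transformations [7] bound the Drude weight in terms of bond kinetic energies. In a uniform system these are of order $t^2/E_B$, because an electron can leave its lattice distortion virtually. Recent volume-uniform expansions for the Holstein model [8] require $t$ to be small compared with the temperature. The difficulty at low temperature is that the polaron-polaron interaction, also of order $t^2/E_B$, far exceeds $\tilde t$ and may exceed $\Omega$. The state is then unknown at a general filling.

Here we prove the exponential suppression without determining the state. Following ideas of Kohn and Leggett [7,9], we remove the vector potential by a unitary transformation. Its generator is a many-body polarization, obtained by matching electrons to lattice distortions. The matching borrows from minimum-weight decoding of quantum codes [10]. Its failure probability is estimated with exponential weights [11], the Feynman-Kac bound for reversible processes [12], and space-time clusters like those of quantum Peierls arguments [13].

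Section II states the results. Sections III-V prove the main bound, and Section VI treats its optimality and the transition temperature. Section VII locates the remaining spectral weight.

## II. The Model and the Results

We take a periodic lattice of $N=L^d$ sites, $L\ge3$, and consider two cases.

* **Polarons, $\nu=1$.** The electrons are spinless, or have spin with double occupancy excluded. Their number may be fixed at any value.
* **Bipolarons, $\nu=2$.** The electrons have spin and any Hubbard interaction $U\le0$. We use the grand-canonical ensemble.

With $\hbar=k_B=1$, and $U=0$ if $\nu=1$, the Hamiltonian is

$$H=V+\sum_x\Big[\Omega a_x^\dagger a_x-\sqrt{E_B\Omega}\,n_x(a_x+a_x^\dagger)+\nu E_Bn_x+U\big(n_{x\uparrow}n_{x\downarrow}-\tfrac12n_x\big)\Big], \tag{1}$$

$$V=-\sum_b(Y_b+Y_b^\dagger)+V',\qquad Y_b=t_b\sum_sc^\dagger_{ys}c_{xs}.$$

The bonds $b=(x,y)$ join nearest neighbours and point in the positive coordinate directions. The $t_b$ may be complex or zero. The term $V'$ is any sum of even one- and two-site electronic operators, each commuting with every $n_x$. It may contain the exchange $J$, on-site disorder of strength $W$, density interactions and a chemical potential. The term $\nu E_Bn_x$ only fixes the origin of the chemical potential.

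Let $\Gamma$ bound the sum of the norms of the terms of $V$ that involve any one site. For $d=\nu=1$, Eq. (1) includes the model of Ref. [1], after a shift of the oscillators, with both types of disorder and $\Gamma\sim t+J+W$. We put

$$E_*=\nu^2E_B,\qquad G=E_*/\Omega .$$

Let $H(\alpha)$ result from multiplying $Y_b$ by $e^{i\alpha}$ on all bonds in direction 1. Let $F(\alpha)$ be its free energy at temperature $T$, or its ground state energy if $T=0$. Whenever the derivative exists, set

$$D=F''(0)/N .$$

At $T=0$ this is Kohn's Drude weight [9], as used in Ref. [1], in units of $\pi e^2$. At $T>0$ it is the superfluid stiffness. Throughout, $C$ and $\eta_0$ are positive constants depending only on $d$, and $C$ may change from line to line.

**Theorem 1.** *Let $T\ge0$ and $0<\lambda\le G$. Suppose that $L\ge C\lambda$ and*

$$\eta:=\frac{\Gamma}{E_*}+\frac1\lambda+\frac{\lambda T}{E_*}\le\eta_0 .$$

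*Then, for all real $\alpha$,*

$$F(\alpha)+F(-\alpha)-2F(0)\le N\alpha^2E_*\,e^{-\lambda(1-C\sqrt\eta)}. \tag{2}$$

*In particular, at $T=0$ the choice $\lambda=G$ gives*

$$D\le E_*\exp\Big[-\frac{\nu^2E_B}{\Omega}\Big(1-C\sqrt{\frac{\Gamma+\Omega}{E_*}}\,\Big)\Big]. \tag{3}$$

The coefficient $\nu^2$ in the exponent cannot be increased (Section VI).

**Corollary.** *If $(\Gamma+\Omega)/E_*$ is sufficiently small and $L\ge CG$, then every temperature $T>0$ with $D(T)\ge T$ is bounded by the right side of (3).*

In two dimensions, the Nelson-Kosterlitz criterion [14] for a condensate of pairs reads $D\ge8T/\pi$. It can therefore be met only at exponentially low temperature.

For the second result take $\nu=1$, $T=0$, a ground state $\Psi$ of energy $E_0$, and the current $j=H'(0)$. We normalize the optical conductivity as the measure

$$\sigma=D\,\delta_0+\frac2N\sum_{E_k>E_0}\frac{|\langle\Psi_k|j|\Psi\rangle|^2}{E_k-E_0}\,\delta_{E_k-E_0}.$$

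Its total weight is $\langle H''(0)\rangle/N$. If the ground state is degenerate, this sum rule defines $D$.

**Theorem 2.** *Let $\eta=(\Gamma+\Omega)/E_B\le\eta_0$ and $\sigma_0=(NE_B)^{-1}\sum_{b\parallel1}|t_b|^2\langle(n_x-n_y)^2\rangle$. Then, for all $L\ge3$,*

$$\Big|\int\sigma(d\omega)-\sigma_0\Big|+\Big|\int\Big(\frac{\omega^2}{4E_B^2}-1\Big)^2\sigma(d\omega)\Big|\le C\eta^{5/2}E_B. \tag{4}$$

Absorption at $2E_B$ is familiar from small-polaron theory [15]. What (4) adds is an error bound uniform in size, filling and disorder.

## III. Gauge Transformations and Local Stability

From now on $E_*=1$. Put $Q_x=(a_x+a_x^\dagger)/(2\sqrt G)$, $m_x=n_x/\nu$ and $h=1/(2G)$. Up to a constant,

$$H=\sum_x(-h^2\partial_x^2+e_x)+V,\qquad e_x=(Q_x-m_x)^2+(1+2|U|)\,m_x(1-m_x),$$

where $\partial_x=\partial/\partial Q_x$.

Brackets denote expectation in the Gibbs state $\varrho$, or in a ground state if $T=0$. Let $\rho(n,Q)$ be the continuous probability density of the occupations and displacements in that state. Integrals include the sum over $n$.

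A hop along $b$ takes $n$ to $n^b$, and we write $f^b(n,Q)=f(n^b,Q)$. Terms carrying an index $b$ are summed only over those $n$ for which the hop is possible. Define

$$c_b=\Gamma\sqrt{\rho\rho^b},\qquad \mathcal E(f)=h^2\int|\nabla f|^2\rho+\sum_b\int(f^b-f)^2c_b .$$

The Cauchy-Schwarz inequality gives $|\langle Y_bf\rangle|\le\int|f|c_b$. This is the step that removes the fermion signs.

Let $P(n,Q)$ be real and smooth, with bounded derivatives. In $e^{-i\alpha P}H(\alpha)e^{i\alpha P}$, the momentum $-i\nabla$ is shifted by $\alpha\nabla P$, the term $V'$ is unchanged, and $Y_b$ becomes $Y_be^{i\alpha r_b}$, where

$$r_b=\mathbf 1_{b\parallel1}+P-P^b .$$

Use the state at $\alpha=0$ as a trial state for both $\pm\alpha$. Since $2-2\cos s\le s^2$,

$$F(\alpha)+F(-\alpha)-2F(0)\le2\alpha^2\Big[h^2\int|\nabla P|^2\rho+\sum_b\int r_b^2c_b\Big]. \tag{5}$$

The choice $P=0$ gives $D\le2\Gamma$. We shall construct $P$ so that each $r_b$ and each $\partial_xP$ vanishes except on very rare configurations. The only information needed about $\rho$ is the following.

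**Lemma 1.** *For every set $S$ of sites and every bounded real Lipschitz function $f(n,Q)$ with $p=\langle f^2\rangle>0$,*

$$\Big(1-\frac1\lambda\Big)\sum_{x\in S}\langle e_xf^2\rangle\le\mathcal E(f)+\Big[2\eta|S|+T\log\frac{\|f\|_\infty^2}{p}\Big]p. \tag{6}$$

*Proof.* First,

$$\langle fHf\rangle-\langle f^2H\rangle=\tfrac12\langle[f,[H,f]]\rangle\le\mathcal E(f).$$

Let $O=(1-1/\lambda)\sum_Se_x$, and let $F_O$ be the free energy of $H-O$. We use $f\varrho f/p$ as a trial state for $H-O$.

For $T>0$, this state has the same entropy as $\varrho'=\varrho^{1/2}f^2\varrho^{1/2}/p$, and $\varrho'\le\|f\|_\infty^2\varrho/p$. Operator monotonicity of the logarithm and $T\log\varrho=F(0)-H$ give

$$T\,\mathrm{Tr}\,\varrho'\log\varrho'\le F(0)-\langle f^2H\rangle/p+T\log(\|f\|_\infty^2/p).$$

The variational principle now yields

$$\langle Of^2\rangle\le\mathcal E(f)+p\big[F(0)-F_O+T\log(\|f\|_\infty^2/p)\big].$$

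At $T=0$ the same inequality follows from the trial vector $f\Psi$.

Next remove the terms of $V$ that meet $S$. This changes each of $F(0)$ and $F_O$ by at most $\Gamma|S|$, and decouples the sites of $S$. On each such site, subtracting $O$ multiplies the oscillator partition function by

$$\frac{\sinh(h/T)}{\sinh\big(h/(T\sqrt\lambda)\big)}\le\sqrt\lambda\,e^{h/T},$$

whatever the occupation. For $\nu=1$ nothing else changes, so the electron number may be fixed. For $\nu=2$ the electronic trace on the site lies between 2 and 4, and so grows by at most a factor 2. Hence

$$F(0)-F_O\le|S|\big[2\Gamma+h+T\log(2\sqrt\lambda)\big]\le2\eta|S|,$$

which also holds in the limit $T\to0$. ∎

## IV. A Local Polarization

Put $\ell=\lceil\lambda\rceil$, and let $\Lambda_r(x)$ be the cube of radius $r$ about $x$. We fix

$$C_1=2+2\log(2d+2),\qquad\gamma=240\,C_1,\qquad\tau=\eta^{-1/2},\qquad\delta=2\gamma/\tau .$$

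Since $\eta_0$ is small, $\ell\ge40$ and $\delta<1/8$. We take $L\ge20\ell$.

We shall use an elementary *covering property*. In any graph, a connected set of $s\ge\ell$ vertices is covered by at most $3s/\ell$ connected subsets of at most $\ell$ vertices. To see this, cut a walk around a spanning tree into pieces.

A *flow* $\phi$ is an integer function on the bonds, and $\operatorname{div}\phi(x)$ denotes its net inflow at $x$. For a set $K$ of sites, $|\phi|(K)$ is the sum of $|\phi_b|$ over the bonds touching $K$. An *assignment* for $(n,Q)$ on a cube $\Lambda$ consists of a function $w:\Lambda\to\{0,1\}$ and a flow $\phi$ such that

1. $n-\nu w=\operatorname{div}\phi$ on $\Lambda$;
2. $Q_x>Q_y$ whenever $w_x=1$ and $w_y=0$;
3. $|\phi|(K)\le\ell/20$ for every connected set $K$ of at most $\ell$ sites of the lattice.

Thus $w$ marks the distortions, and $\phi$ describes the excursions of the electrons from them. An assignment is *strict* if condition 2 holds with $Q_x>Q_y+\delta$ and condition 3 holds with $\ell/40$.

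All assignments on $\Lambda_\ell(x)$ have the same $w_x$. Indeed, given two of them, let $K$ be the component of $x$ in the union of the supports of their flows. If $|K|\ge\ell$, a subtree with $\ell$ sites would give $\ell-1\le\ell/10$. So $K\subset\Lambda_\ell(x)$. No flow leaves $K$, so both assignments mark exactly $\sum_Kn/\nu$ of its sites. By condition 2 these are the sites with the largest $Q$.

Among flows with a prescribed divergence on a cube, the *minimal* one is that of least $\sum_b|\phi_b|$. Ties are broken lexicographically in a fixed ordering of the bonds.

If there is an assignment on $\Lambda_{2\ell}(x)$, then $w$ is uniquely determined on $\Lambda_\ell(x)$. Take the minimal flow with divergence $n-\nu w$ on $\Lambda_\ell(x)$, and let $p_x(n,Q)$ be its value on the bond leaving $x$ in direction 1. If there is no such assignment, put $p_x=0$. The function $p_x$ depends only on the occupations and the ordering of the displacements in $\Lambda_{2\ell}(x)$. Comparison with the flow of the assignment shows that $|p_x|\le C\ell^d$.

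We define $P$ as $\sum_xp_x$, convolved in every coordinate $Q_y$ with a standard mollifier supported in $[-\delta/4,\delta/4]$. Then

$$|r_b|+\delta|\partial_yP|\le C\ell^{2d}. \tag{7}$$

For a site $o$, let $B_o$ be the set of configurations with no strict assignment on $\Lambda_{5\ell}(o)$.

**Lemma 2.** *Outside $B_o$ we have $\partial_oP=0$. If $b$ touches $o$, then $r_b(n,Q)=0$ unless both $(n,Q)$ and $(n^b,Q)$ lie in $B_o$.*

*Proof.* Let $(w,\phi)$ be a strict assignment for $(n,Q)$. Only the $p_x$ with $x\in\Lambda_{2\ell+1}(o)$ are affected by $Q_o$ or by a hop on $b$. The assignment remains valid when every $Q_y$ moves by less than $\delta/2$. These $p_x$ are therefore locally constant and unchanged by the convolution. This proves the first claim.

Let $n'$ arise from a forward or backward hop on $b$. Then $(w,\phi')$, with $\phi'=\phi\pm\mathbf 1_b$, is an assignment for $n'$. We must show that $\sum_xp_x$ changes by $\pm\mathbf 1_{b\parallel1}$.

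Consider any two minimal flows $\chi_1,\chi_2$ for subcubes of $\Lambda_{5\ell}(o)$, each having on its cube the divergence of $\phi$ or of $\phi'$. Let $K$ be a component of the union of the supports of $\phi,\phi',\chi_1,\chi_2$.

Replacing $\chi_i$ on $K$ by the corresponding $\phi$ or $\phi'$ preserves its constraint, and so cannot lower its norm. Hence $K$ has at most $4\max\{|\phi|(K),|\phi'|(K)\}$ bonds. If $|K|\ge\ell$, the covering property gives $|K|-1\le\frac35|K|$, which is impossible. All components therefore have fewer than $\ell$ sites.

Moreover, if $K$ lies in both cubes and the two prescribed divergences agree on $K$, then $\chi_1=\chi_2$ on $K$. Otherwise, exchanging their restrictions to $K$ would improve one of them.

Let $\chi,\chi'$ be the minimal flows for $n,n'$ on $\Lambda_{5\ell}(o)$. Applying the preceding observation to the cubes $\Lambda_\ell(x)$ and $\Lambda_{5\ell}(o)$ shows that the affected $p_x$ can be read off from $\chi$ before the hop and from $\chi'$ after it.

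Now apply it to the pair $\chi,\chi'$. They agree on all components meeting $\Lambda_{2\ell+1}(o)$, except the component $K_0$ containing $b$. The restriction of $\chi'-\chi\mp\mathbf 1_b$ to $K_0$ has zero divergence and is supported in $\Lambda_\ell(o)$. Summation by parts against the first coordinate shows that its sum over the bonds in direction 1 vanishes, as required. ∎

By Lemma 2 and Cauchy-Schwarz, $\int r_b^2c_b\le C\ell^{4d}\rho(B_o)$. Since $h\le\delta$, Eqs. (5) and (7) give

$$F(\alpha)+F(-\alpha)-2F(0)\le CN\alpha^2\ell^{4d}\max_o\rho(B_o). \tag{8}$$

## V. The Probability That the Assignment Fails

**Lemma 3.** *Under the hypotheses of Theorem 1, $\rho(B_o)\le e^{-\lambda(1-C\sqrt\eta)}$.*

Because $\lambda\sqrt\eta\ge\sqrt\lambda$, powers of $\ell$ can be absorbed in $C$. Lemma 3 and (8) therefore prove Theorem 1.

To prove the lemma, we let the configuration relax under an auxiliary Markov process and read off an assignment from its history. This process is not the physical dynamics.

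### A. The process

Put $v_x=\min(e_x,1)$ and $M=C_1\ell$. Call a positive function $f$ *tame* if $\sup f\le e^{M+1}\inf f$. Since $TM\le C\eta$, Lemma 1 gives, for tame Lipschitz $f$,

$$\Big(1-\frac1\lambda\Big)\sum_{x\in S}\int v_xf^2\rho-\mathcal E(f)\le C\eta(|S|+1)\int f^2\rho. \tag{9}$$

To avoid zeros of $\rho$, replace it by $\tilde\rho=(1-\zeta)\rho+\zeta\rho_0$, where $\rho_0$ is a strictly positive Gaussian density. Replace $c_b$ by

$$\tilde c_b=\min\Big\{\Gamma\sqrt{\tilde\rho\tilde\rho^b},\ \tilde\rho/\zeta,\ \tilde\rho^b/\zeta\Big\}.$$

Inequality (9) survives for small $\zeta$, with $C$ increased by one. To check this, normalize $\inf f=1$ and multiply (9) by $1-\zeta$. The gradient term is handled by $(1-\zeta)\rho\le\tilde\rho$. All other terms converge uniformly over tame $f$ as $\zeta\to0$, since $\tilde\rho\to\rho$ and $\tilde c_b\to c_b$ in $L^1$.

Fix such a $\zeta\le1/2$, which may depend on the volume. As $\rho\le2\tilde\rho$, it suffices to estimate $\tilde\rho(B_o)$. We drop the tildes for the rest of this section, and $\|\cdot\|$ denotes the norm of $L^2(\rho)$.

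The closure of $\mathcal E$ is the Dirichlet form of a conservative, $\rho$-reversible Markov process $X_s=(n(s),Q(s))$ [16]. The displacements diffuse, and hops occur at the bounded rates $c_b/\rho$ and $c_b/\rho^b$. Denote the generator by $\mathcal L$. Approximation by smooth functions, followed by truncation of their range, extends (9) to all tame $f$ in the form domain.

For an event $\mathcal A$ of the process started from $\rho$, define its *amplitude*

$$\operatorname{amp}(\mathcal A)=\big\|\operatorname{Prob}(\mathcal A\mid X_0)\big\| .$$

This quantity is subadditive. If $X_0\in B_o$ implies $\mathcal A$, then

$$\rho(B_o)\le\operatorname{amp}(\mathcal A)^2. \tag{10}$$

The square in (10) is needed for the sharp exponent.

### B. Excursions are dilute

A *cell* $(x,k)$ is a site $x$ together with the time interval $[k\tau,(k+1)\tau)$, $k\ge0$. Cells are adjacent if they differ by one step in space or in time. Define

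$$Z(x,k)=\tfrac12\int_{k\tau}^{(k+1)\tau}v_x(X_s)\,ds+\gamma\,\#\{\text{hops touching }x\text{ in this interval}\},$$

and extend $Z$ additively to sets of cells. Let $\mathcal R=\Lambda_{7\ell}(o)\times\{0,\dots,\ell\}$. Let $\mathcal A_1$ be the event that some connected set $\mathcal K\subset\mathcal R$ of $\ell$ cells has $Z(\mathcal K)\ge M$. We claim that

$$\operatorname{amp}(\mathcal A_1)\le|\mathcal R|\,e^{-\ell}. \tag{11}$$

Fix $\mathcal K$, and let $S_k$ be its set of sites in layer $k$. During that layer, the weight $e^{Z(\mathcal K)}$ is generated by the self-adjoint Feynman-Kac operator $\mathcal L_k$ with quadratic form

$$-\mathcal E(f)+\tfrac12\sum_{x\in S_k}\int v_xf^2\rho+2\sum_b\big(e^{\gamma|b\cap S_k|}-1\big)\int ff^bc_b .$$

The last term is at most $4de^{2\gamma}\Gamma|S_k|\,\|f\|^2$. By (9), the whole form is at most $C\eta(|S_k|+1)\|f\|^2$ for tame $f$.

To keep the functions tame we truncate the weight. Subdivide the layers into steps of length $\Delta$, so short that $e^{\Delta\mathcal L_k}$ has norm at most $e$ on $L^\infty$. This is possible because the rates and potentials are bounded. Let $Z_i$ be the part of $Z(\mathcal K)$ accumulated after time $i\Delta$, and put

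$$g_i=\mathbb E\big[\min(e^{Z_i},e^M)\mid X_{i\Delta}\big].$$

The increments of $Z$ are nonnegative, so $g_i\le f:=e^{\Delta\mathcal L_k}g_{i+1}$. Also $1\le f\le e^{M+1}$, so $f$ is tame. By the spectral theorem, $s\mapsto\log\|e^{s\mathcal L_k}g_{i+1}\|$ is convex. Therefore

$$\log\|g_i\|-\log\|g_{i+1}\|\le\Delta\,\frac{(f,\mathcal L_kf)}{\|f\|^2}\le C\eta\Delta(|S_k|+1).$$

Summing gives $\log\|g_0\|\le C\eta\tau\ell\le\ell$. The event $Z(\mathcal K)\ge M$ thus has amplitude at most $e^{\ell-M}$. There are at most $|\mathcal R|(2d+2)^{2\ell}$ choices of $\mathcal K$, and (11) follows from the definition of $C_1$.

### C. Distortions rarely move

Let $A(0)=0$, and let $A'(q)=2\min(q,1-q)$ on $[0,1]$ and $A'=0$ elsewhere. Then $A$ is nondecreasing and 1-Lipschitz, $A(1)=1/2$, and

$$A'(Q_x)^2\le4v_x,\qquad|A(Q_x)-m_x/2|\le v_x\ \text{ if }m_x\in\{0,1\}. \tag{12}$$

Write $A_x(s)=A(Q_x(s))$. For $x\ne y$ and times $s_i\le(\ell+1)\tau$, consider

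$$\Xi=A_x(s_1)-A_x(s_2)+A_y(s_3)-A_y(s_4).$$

Between consecutive ones among these times, $(\lambda-1)\Xi$ accumulates the increment of a function

$$\psi=(\lambda-1)[\epsilon_xA(Q_x)+\epsilon_yA(Q_y)],\qquad\epsilon_x,\epsilon_y\in\{0,\pm1\}.$$

Let $f$ be the conditional expectation, given the present configuration, of the exponential of the increments still to come. Backwards in time, $f$ evolves by $e^{-\psi}e^{s\mathcal L}e^{\psi}$. It lies between $e^{-\lambda}$ and $e^\lambda$, and so is tame. Furthermore,

$$\frac12\frac{d}{ds}\|f\|^2=-\mathcal E(e^{-\psi}f,e^\psi f)=-\mathcal E(f)+h^2\int|\nabla\psi|^2f^2\rho .$$

From $\lambda\le G$ and (12), $h^2|\nabla\psi|^2\le(1-1/\lambda)(v_x+v_y)$. By (9), $\log\|f\|$ therefore grows at a rate of at most $C\eta$, and

$$\big\|\mathbb E[e^{(\lambda-1)\Xi}\mid X_0]\big\|\le e^{C\lambda\sqrt\eta}. \tag{13}$$

By Jensen's inequality, (13) remains true when $\Xi$ is averaged over its times.

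Let $\bar A_{xk}$ be the time average of $A_x$ over the cell $(x,k)$. Let $\mathcal A_2$ be the event that, for some $x\ne y$ in $\Lambda_{5\ell}(o)$ and $k,k'\le\ell$, one of the quantities

$$\bar A_{xk}-\bar A_{xk'},\qquad\bar A_{xk}-A_x(0)+A_y(0)-\bar A_{yk'} \tag{14}$$

is at least $1/2-3\delta$. Markov's inequality and (13) give

$$\operatorname{amp}(\mathcal A_2)\le2|\mathcal R|^2e^{-\lambda/2+C\lambda\sqrt\eta}. \tag{15}$$

### D. Construction of the assignment

Suppose that neither $\mathcal A_1$ nor $\mathcal A_2$ occurs. We show that $X_0\notin B_o$. Together with (10), (11) and (15), this proves Lemma 3.

Call a cell *active* if $Z\ge\gamma$. In an inactive cell no hop touches the site, and the average of $v_x$ is below $\delta$. Hence $m_x$ is constant and equal to 0 or 1, and $|\bar A_{xk}-m_x/2|<\delta$ by (12).

Select the connected clusters of active cells that meet $\Lambda_{5\ell}(o)\times\{0\}$. Each has fewer than $\ell$ cells, since otherwise $\mathcal A_1$ would occur. In particular, every $x\in\Lambda_{5\ell}(o)$ has an inactive cell with $k<\ell$.

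The bound on the first quantity in (14) forces $m_x$ to take the same value in all inactive cells $(x,k)$ with $k\le\ell$. Call this value $w_x$. If $w_x=1$ and $w_y=0$, the bound on the second quantity gives $A_x(0)-A_y(0)>\delta$. Hence $Q_x(0)>Q_y(0)+\delta$, which is the strict form of condition 2.

Let $-\phi_b$ be the net number of hops along $b$ within the selected clusters. The two cells touched by a hop always belong to the same cluster. At a site $x\in\Lambda_{5\ell}(o)$, the selected cells form maximal runs of consecutive active cells. A run between two inactive cells leaves $n_x$ unchanged. A run starting at time zero is always selected, and changes $n_x(0)$ to $\nu w_x$. If there is no such run, then $n_x(0)=\nu w_x$ already. This proves condition 1.

Finally, let $K$ be a connected set of at most $\ell$ sites. Let $s$ be the total size of the selected clusters that contain a cell over $K$. We may assume $s>0$, so that $K\subset\Lambda_{7\ell}(o)$.

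Join each of these clusters to $K\times\{0\}$ by a column of cells. The column is shorter than the size of the cluster, because the cluster reaches layer 0. We obtain a connected set $\mathcal K\subset\mathcal R$ of at most $\ell+2s$ cells. The covering property gives

$$\gamma s\le Z(\mathcal K)\le3C_1(\ell+2s).$$

It follows that $s\le\ell/2$, and then $|\phi|(K)\le Z(\mathcal K)/\gamma\le\ell/40$. This is the strict form of condition 3. Lemma 3 and Theorem 1 are proved. ∎

## VI. The Exponent and the Transition Temperature

### A. Optimality

Take a uniform ring with $t>0$, $U=0$, $V'=0$ and $\nu$ electrons, of opposite spins if $\nu=2$. Drop the constant $\nu E_B\sum n_x$ from (1).

In the basis of electron positions and phonon numbers, $H$ is irreducible and has nonpositive off-diagonal elements. Its ground state $\Psi$ is therefore unique, positive and translation invariant. Its energy satisfies $0<-E_0\le1+2\nu t$.

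Let $\Pi$ project onto the phonon vacuum. Integrating out the phonons expresses $\Pi e^{-sH}\Pi$ as a positive sum over electron paths, with the factor

$$\exp\Big[\frac{E_B\Omega}{2}\int_0^s\!\!\int_0^se^{-\Omega|s_1-s_2|}\sum_xn_x(s_1)n_x(s_2)\,ds_1ds_2\Big].$$

For a path of length $2s$, the terms coupling its two halves contribute at most $\nu^2E_B/\Omega=G$ to the exponent. With $\Phi=\Pi\Psi$, this gives

$$\langle\Phi|e^{-2sH}|\Phi\rangle\le e^G\|\Pi e^{-sH}\Phi\|^2 .$$

Letting $s\to\infty$ yields $\|\Pi\Psi\|^2\ge e^{-G}$. Some phonon-free basis state $z$ thus has $\Psi(z)^2\ge e^{-G}L^{-\nu}$. By the eigenvalue equation, every state one hop away from $z$ has amplitude at least $t\Psi(z)/|E_0|$.

The variational form of second-order perturbation theory, with first-order correction $i\theta\Psi$, is

$$F''(0)=2\inf_\theta\sum_{\{z',z''\}}|H_{z'z''}|\,\Psi(z')\Psi(z'')\,\big[d_{z'z''}+\theta(z')-\theta(z'')\big]^2 .$$

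Here the sum runs over pairs of distinct basis states, and $d_{z'z''}\in\{0,\pm1\}$ is the electron displacement.

Starting from $z$, move each electron forward in turn, and repeat this $L$ times. The result is a closed loop of $\nu L$ distinct steps, each having a translate of $z$ at one end. The square brackets along the loop sum to $\nu L$, so their squares sum to at least $\nu L$. Hence

$$D\ge\frac{2\nu t^2e^{-G}}{L^\nu(1+2\nu t)} .$$

For $\nu=2$, add $V'=7t(\sum n_x-2)^2$. The hopping energy is at least $-2t$ per electron, so this makes $\Psi$ the grand-canonical ground state without changing $D$.

Now choose $L=\lceil CG\rceil$ and $t=G^{-2}$. Then $\eta=O(1/G)$, and together with Theorem 1 we obtain $\log D=-G+O(\sqrt G)$. The coefficient $\nu^2$ in (3) is thus optimal for both values of $\nu$.

### B. Proof of the Corollary

If $D(T)\ge T$, then $T\le2\Gamma$ by (5) with $P=0$. Fix $\epsilon$ with $2\epsilon\le\eta_0$ and $C\sqrt{2\epsilon}\le1/2$, and choose $\lambda=\min(G,\epsilon/T)$. For small $\Gamma+\Omega$ we have $\eta\le2\epsilon$, so Theorem 1 gives $T\le e^{-\lambda/2}$.

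The inequality $T\le e^{-\epsilon/(2T)}$ is false for small $T$. Hence $\lambda=G$, and $GT\le Ge^{-G/2}\le1/G$. It follows that $\eta\le2(\Gamma+\Omega)$, and Theorem 1 gives the assertion. ∎

## VII. The Absorption Band

We now prove Theorem 2. Thus $\nu=1$, $T=0$, $\lambda=G$ and $E_B=1$. Put $u_x=Q_x-n_x$, so that $e_x=u_x^2$. We first show that

$$\|u_x\Psi\|+\|h\partial_x\Psi\|\le C\sqrt\eta,\qquad\|u_x^2\Psi\|\le C\eta. \tag{16}$$

Removing the terms of $V$ at $x$ shows that $H-(-h^2\partial_x^2+e_x)\ge E_0-2\Gamma-h$. This gives the first bound.

For the second, apply (6) with $S=\{x\}$ and $f=\min(|u_x|,R)$, and let $R\to\infty$. On a bond touching $x$ we have $(f^b-f)^2\le1\le2(e_x+e_x^b)$. We obtain

$$\|e_x\Psi\|^2\le C\eta^2+C\eta\|e_x\Psi\|,$$

as required.

Two rules follow for a bounded electronic operator $X$ multiplied by a monomial of degree at most three in the $Q$'s.

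(a) If $X$ is a function of the occupations, each $Q$ may be replaced by $n$. The expectation changes by $O(\sqrt\eta)\|X\|$.

(b) If $X$ changes some $n_z$ by a fixed nonzero integer, the expectation is $O(\sqrt\eta)\|X\|$. Indeed, $X$ is then a multiple of $[X,u_z]$. Distribute the at most four linear factors equally between bra and ket, and use (16).

For $b=(x,y)$ put $\xi_b=Q_x-Q_y$. Then

$$\Big[\sum_ze_z,Y_b\Big]=2\xi_bY_b,\qquad[Y_b^\dagger,Y_b]=|t_b|^2(n_x-n_y). \tag{17}$$

We evaluate the moments $\mu_k=\int\omega^k\sigma(d\omega)$ for $k=0,2,4$.

**Zeroth moment.** Expand the identity $\langle[H,\xi_bY_b]\rangle=0$. The phonon kinetic energy contributes $O(\Gamma h\sqrt\eta)$. Rule (b) applies to all terms of $[V,Y_b]$ except the one in (17), to which rule (a) applies. Thus

$$2\langle\xi_b^2Y_b\rangle=|t_b|^2\langle(n_x-n_y)^2\rangle+O(\eta^{5/2}).$$

With $u=u_x-u_y$ we have $uY_b=(\xi_b+1)Y_b$ and $Y_bu=(\xi_b-1)Y_b$. Therefore

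$$(\xi_b^2-1)Y_b=\tfrac12(u^2Y_bu-uY_bu^2),$$

whose expectation is $O(\eta^{5/2})$ by (16). Since $H''(0)=\sum_{b\parallel1}(Y_b+Y_b^\dagger)$, we find $\mu_0=\sigma_0+O(\eta^{5/2})$.

**Second and fourth moments.** These are $\mu_2=\langle[j,[H,j]]\rangle/N$ and $\mu_4=\langle[j',[H,j']]\rangle/N$, where

$$j=-i\sum_{b\parallel1}(Y_b-Y_b^\dagger),\qquad j'=i[H,j]=2\sum_{b\parallel1}\xi_b(Y_b+Y_b^\dagger)+i[V,j].$$

Only overlapping terms contribute to the commutators, so all sums per site are bounded uniformly in $N$. There are three kinds of error term.

* Terms with at least three factors from $V$ or $j$ are $O(\eta^3)$.
* Terms with two such factors and the phonon kinetic energy are $O(\Gamma^2(h^2+h\sqrt\eta))$.
* The other terms with two hopping factors on different bonds are $O(\eta^{5/2})$ by rule (b).

By (17), what remains for each bond is $4|t_b|^2\xi_b(n_x-n_y)$ in $\mu_2$, and $16|t_b|^2\xi_b^3(n_x-n_y)$ in $\mu_4$. Rule (a) gives

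$$\mu_2=4\sigma_0+O(\eta^{5/2}),\qquad\mu_4=16\sigma_0+O(\eta^{5/2}).$$

The leading terms cancel in $\mu_4/16-\mu_2/2+\mu_0$, which proves (4). ∎

## VIII. Conclusions

The exponential scale found for coherent motion on short chains in Ref. [1] is an upper limit for the full model at strong coupling. Within the range of Theorem 1, no choice of filling, exchange or disorder gives a Drude weight with a smaller leading exponent. In particular, collective motion of domain walls cannot avoid the Franck-Condon factor. For bipolarons, the Corollary proves the stiffness estimate behind the argument of Ref. [6] without assuming a dilute gas of pairs.

Theorem 2 shows where the rest of the weight goes. The measure $\sigma$ is positive whenever $D\ge0$, for example in a chain cut by a vacancy. Suppose also that $t$ is comparable to $\Gamma+\Omega$, and that a fixed fraction of the intact bonds join an occupied site to an empty one. Then $\sigma_0$ is of order $\eta^2E_B$. By (4), the fraction of the weight outside $|\omega-2E_B|\le\epsilon E_B$ is $O(\sqrt\eta/\epsilon^2)$. At strong coupling, neither a peak at the particle-hole energy of a free segment nor an extended tail can retain a finite share of the weight.

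These results have three limitations.

1. The constant $\eta_0$ supplied by the proof is very small. The theorems do not reach the intermediate coupling $E_B\approx0.6t$ used to fit the $CuO_3$-chains, and they neither confirm nor exclude that fit.
2. We give no lower bound at fixed density, where charge order may make $D$ much smaller. The proportionality of $D$ to the number of domain walls is not proved here.
3. The exponential bound concerns the flux curvature $D$. Weight at small nonzero frequencies is controlled only by the weaker estimate (4).
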